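\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Pointwise thermodynamics of noisy chaotic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase-space profiles of time-integrated observables are determined for weakly noisy
hyperbolic maps with one unstable direction, whether conservative, dissipative, or open.
The logarithm of the partition function of the trajectories pinned at a point is proved to
equal a sum along the noiseless orbit, stopped at a local Ehrenfest time, plus the pressure
multiplied by the remaining time. The error is analytic in the inverse temperature, and
bounded uniformly in the point, the time, and the noise amplitude. The mean profile was
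recently proposed to be observable independent, and to follow the subleading eigenfunction
of the transfer operator. It is found instead to depend on the observable, and its long-time
form becomes orthogonal to that eigenfunction as the noise vanishes. Universality does hold
for every higher cumulant and for the R\'enyi information, whose common long-time profile in
an open system is the logarithm of the leading eigenfunction. The Bernoulli, perturbed cat,
and H\'enon maps are treated analytically.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic system forgets its initial condition at a pace that varies across the phase space.
Long-time averages, the subject of the thermodynamic formalism~\cite{Bowen,PP}, erase this
variation. Finite-time averages retain it, and display a filamentary profile when plotted
against the initial or the final point of the trajectory.

Following work on finite-time Lyapunov exponents~\cite{YYSL,BolltRoss},
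Lippolis~\cite{Lip1,Lip2} extended the formalism to finite time, and proposed that all
integrated observables $A^t$ share the profile
\begin{equation}
\langle A^t\rangle(x)\simeq \mathrm{const}+\mathrm{const}\times\frac{\varphi_1(x)}{\varphi_0(x)} ,
\label{claim}
\end{equation}
with or without weak noise. Here $\varphi_0$ and $\varphi_1$ are the first two eigenfunctions
of the Koopman operator, whose second eigenvalue is assumed real. Equation~\eqref{claim} is
obtained at zero inverse temperature by truncating a spectral expansion.

Rigorous results surround the question. The stability of invariant measures, pressure, and
spectra under noise is well developed~\cite{Kifer86,Liu,BKL,BCL}, and so are limit theorems
for open systems with distributed initial conditions~\cite{Atnip}. Noise of amplitude $\sigma$
is known to take effect after a time of order $\ln(1/\sigma)$~\cite{Kifer81,FNW}. Infinite
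Birkhoff sums have been studied as distributions~\cite{GRS} and as forced passive
scalars~\cite{LM}. Sums stopped when a small interval reaches unit size describe the increments
of Weierstrass-type functions~\cite{dLS}, which is the closest precedent for the mean profile
found below. I know of no pointwise estimate for a conditioned or tilted noisy ensemble that is
uniform in both time and noise.

This paper proves such an estimate, at every inverse temperature, and derives from it the
profiles of all cumulants. The setting and the equilibrium theory are recalled in the rest of
this section. Section~\ref{secthermo} states the main theorem, and a pointwise version of the
Kantz-Grassberger relation~\cite{KG}. Section~\ref{secav} shows that Eq.~\eqref{claim} fails,
and identifies the universality that replaces it. Examples follow in Sec.~\ref{secval}, while
the main theorem is proved in the Appendices.

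\subsection{Noisy hyperbolic dynamics}

Let $f$ be a $C^2$ diffeomorphism of $\cM=\mathbb{R}^d$ or $\mathbb{T}^d$, and consider
\begin{equation}
X_{k+1}=f(X_k)+\sigma\xi_{k+1},\qquad A^t=\sum_{k=0}^{t-1}a(X_k),
\end{equation}
with independent standard Gaussian vectors $\xi_k$. Observables are real, bounded, and
H\"older continuous with a fixed exponent, and $\|\cdot\|$ is the H\"older norm. Sums along
noiseless orbits are written $S_na=\sum_{k=0}^{n-1}a\circ f^k$.

Escape is described by a soft cutoff, as in Ref.~\cite{GL}. A particle at $x$ survives with
probability $\chi(x)$, a H\"older function of compact support $D$. A closed system on the torus
has $\chi\equiv1$. The standing assumption is the following.

\medskip
\noindent\emph{The set $K=\bigcap_{k\in\mathbb Z}f^k(D)$ is hyperbolic and topologically mixing,
its unstable direction is one dimensional, and $\chi=1$ on a neighborhood of $K$.}
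\medskip

This includes Anosov maps, hyperbolic attractors, and chaotic saddles in two dimensions. The
profiles live on the trapped sets
$K^\pm=\{x:\chi(f^{\pm k}x)=1\text{ for all }k\ge0\}$. Thus $K^+$ is the whole torus for an
Anosov map, contains a neighborhood of an attractor, and follows the stable manifold of a saddle.

Let $J>0$ be a H\"older extension of the one-step expansion factor on $K$. Every orbit in $K^+$
converges to an orbit in $K$ at a uniform exponential rate, so that
\begin{equation}
\Lambda_n(x):=\|Df^n(x)\|\asymp e^{S_n\ln J(x)},\qquad x\in K^+ ,
\label{Lam}
\end{equation}
where $\asymp$ means equality up to a factor bounded above and below. The \emph{local Ehrenfest
time} is
\begin{equation}
\tau(x)=\min\{n:\ \sigma\Lambda_n(x)\ge1\}\asymp\ln(1/\sigma).
\end{equation}
Throughout, the constants $C,c>0$ and $0<\theta<1$ may change from line to line. Neither they
nor the constants in $O(\cdot)$ and $\asymp$ depend on $t$, $x$, or $\sigma$.

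\subsection{Equilibrium formalism}

Trajectories are weighted with $V=v-\beta a$, where $\beta$ is the inverse temperature and $v$
is a fixed real H\"older function. The Gibbs weights of Ref.~\cite{Lip1} have $v=0$. The pressure
\begin{equation}
\cP(\beta)=\max_\mu\,[\,h(\mu)+\mu(V-\ln J)\,]
\label{press}
\end{equation}
is attained by a unique invariant measure $\mu_\beta$ on $K$, whose entropy and Lyapunov exponent
are denoted by $h_\beta$ and $\lambda_\beta$. For $V=0$, the escape rate is $\gamma_0=-\cP$.

I shall use the following classical facts~\cite{Bowen,PP}. The pressure is analytic, with
$\cP'=-\mu_\beta(a)$ and $\cP''=\lim n^{-1}\mathrm{Var}_{\mu_\beta}S_na$. Call $a$ \emph{trivial}
if $a=\mathrm{const}+U-U\circ f$ on $K$ for a H\"older function $U$. This happens if and only if
$\cP''=0$, and if and only if $a$ has the same average on all periodic orbits. Finally, measures
on periodic orbits are dense among invariant measures~\cite{Sigmund}.

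\section{Finite-time thermodynamics at a point}
\label{secthermo}

The tilted Koopman operator and the partition function pinned at the initial point are
\begin{align}
QF(x)&=\chi(x)e^{V(x)}\,\E F(f(x)+\sigma\xi),\\
Z_t(x,\beta)&=Q^tw(x)=\E_x\Big[w(X_t)\prod_{k=0}^{t-1}\chi(X_k)e^{V(X_k)}\Big].
\end{align}
The final weight $w\ge0$ is bounded, H\"older, and positive on $\{\chi=1\}$. One may think of $w=1$.

\begin{theorem}\label{main}
Fix $\beta_0\in\mathbb R$ and $r\ge0$. There are $\sigma_0>0$ and a complex disc centered at
$\beta_0$ on which the following holds for $0<\sigma<\sigma_0$.

(i) On H\"older functions, $Q$ has a simple eigenvalue $e^{\cP_\sigma(\beta)}$, with $\cP_\sigma$
analytic and $\cP_\sigma=\cP+O(\sigma^c)$. Its spectral projector obeys $\|\Pi\|\le C\sigma^{-3}$.
The rest of the spectrum has modulus at most $\theta|e^{\cP_\sigma}|$.

(ii) For all $t\ge0$, $x\in K^+$, and $|x'-x|\le r\sigma$,
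\begin{equation}
\ln Z_t(x',\beta)=S_mV(x)+(t-m)\,\cP_\sigma(\beta)+R,\qquad m=\min\{t,\tau(x)\},
\label{mainformula}
\end{equation}
where $R$ is analytic in $\beta$ and $|R|\le C$. The same is true with $w$ replaced by $e^Vw$.
\end{theorem}

Part (i) is a stability statement of a known kind~\cite{Kifer86,BKL,BCL}. The new result is part
(ii). The ensemble follows the noiseless orbit until $\tau(x)$ and is at equilibrium afterwards,
and the whole crossover costs a bounded amount. By Cauchy's estimates, Eq.~\eqref{mainformula} may
be differentiated any number of times in $\beta$, and the error remains bounded.

A first consequence concerns information. Take $v=0$ and $w=1$. The Gibbs ensemble has density
$\mathbf 1_{\rm survival}\,e^{-\beta A^t}/Z_t$ relative to the unconditioned process started at
$x$. Its relative R\'enyi information of fixed order $q>0$ is therefore
\begin{equation}
I_t(q,\beta,x)=\frac{\ln Z_t(x,q\beta)-q\ln Z_t(x,\beta)}{q-1}
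=[t-\tau(x)]_+\,\frac{\cP_\sigma(q\beta)-q\cP_\sigma(\beta)}{q-1}+O(1),
\label{renyi}
\end{equation}
where $[s]_+=\max\{s,0\}$. The sum along the orbit has cancelled. At $q=1$ one has
$I_t=\beta\partial_\beta\ln Z_t-\ln Z_t$, while Eq.~\eqref{press} gives
$\beta\cP'-\cP=\lambda_\beta-h_\beta$. Hence
\begin{equation}
I_t(1,\beta,x)=[t-\tau(x)]_+\,\big[\lambda_\beta-h_\beta+O(\sigma^c)\big]+O(1).
\label{KGlocal}
\end{equation}
For $\beta=0$ the left-hand side is minus the logarithm of the survival probability.
Equation~\eqref{KGlocal} is then the relation $\gamma_0=\lambda_0-h_0$, resolved in time and in the
initial point.

\section{Averages and fluctuations}
\label{secav}

\subsection{Pinning the initial point}

Fix a real weight $V$ and an observable $a$, which need not be related to $V$. Let $C_n^t[a](x)$ be
the $n$th cumulant of $A^t$ in the ensemble that defines $Z_t(x)$. Apply Theorem~\ref{main} to
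$V-\beta a$ at $\beta_0=0$, and put $c_n[a]=(-\partial_\beta)^n\cP_\sigma(0)$. In particular,
$c_1[a]=\bar a+O(\sigma^c)$, where $\bar a=\mu(a)$ is the average in the equilibrium measure $\mu$
associated with $V$. Differentiation of Eq.~\eqref{mainformula} gives the profiles.

\begin{corollary}\label{cum}
For all $t\ge0$ and $x\in K^+$,
\begin{align}
C_1^t[a](x)&=t\,c_1[a]+\sum_{k<\min\{t,\tau(x)\}}\big[a(f^kx)-\bar a\big]+O(1),\label{mean}\\
C_n^t[a](x)&=c_n[a]\,[t-\tau(x)]_++O(1),\qquad n\ge2 .\label{higher}
\end{align}
\end{corollary}

On a periodic orbit with average $a_p$ and Lyapunov exponent $\lambda_p$, Eq.~\eqref{mean} reads
\begin{equation}
C_1^t[a]-t\,c_1[a]=(a_p-\bar a)\min\Big\{t,\frac{\ln(1/\sigma)}{\lambda_p}\Big\}+O(1).
\label{scar}
\end{equation}
A cycle and its stable manifold thus carry a ridge or a trough, according to the sign of
$a_p-\bar a$. This decides when two observables share a mean profile. Write ${\rm osc}$ for the
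maximum minus the minimum over $K^+$.

\begin{corollary}\label{nonuniv}
If $a$ is trivial, then ${\rm osc}\,C_1^t[a]=O(1)$. If ${\cal A}$ is a finite-dimensional space of
observables whose only trivial element is zero, then
\begin{equation}
{\rm osc}\,C_1^t[a]\asymp\|a\|\,\min\{t,\ln(1/\sigma)\}
\label{osc}
\end{equation}
for all $a\in{\cal A}$, all $t\ge1$, and all small $\sigma$.
\end{corollary}

\begin{proof}
For trivial $a$ the sum in Eq.~\eqref{mean} is bounded on $K$, and hence on $K^+$. The upper bound in
Eq.~\eqref{osc} follows from Eq.~\eqref{mean} applied to a basis of ${\cal A}$.

Let $a$ be nontrivial. The pressure is strictly convex, so there are invariant measures, and hence
cycles, with averages on both sides of $\bar a$. Equation~\eqref{scar} gives the lower bound for $t$
above some constant $t_0$. For $1\le t\le t_0$, $C_1^t[a]$ tends to $S_ta$ as $\sigma\to0$. This limit
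is not constant on $K$, since the cycle averages differ. Finally, by the upper bound, the seminorms
${\rm osc}\,C_1^t[\,\cdot\,]/\min\{t,\ln(1/\sigma)\}$ are uniformly Lipschitz on ${\cal A}$.
Compactness of the unit sphere makes the lower bound uniform.
\end{proof}

The mean is linear in the observable. The profile of $a$ therefore equals $\kappa$ times that of $b$,
up to an additive constant and a bounded error, exactly when $a-\kappa b$ is trivial. Differences of
this form also explain the coinciding rate functions found in Ref.~\cite{DS}. If $K$ is infinite,
${\cal A}$ may have any dimension, so that no fixed number of observable-independent functions spans
the mean profiles, at any $t\ge1$.

\subsection{The universal profile}

In Eqs.~\eqref{renyi} and~\eqref{higher}, by contrast, the observable enters only through a prefactor.
\emph{The variance, every higher cumulant, and the R\'enyi information have the profile
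$[t-\tau(x)]_+$, for every observable and at every temperature.} This profile varies by an amount of
order $\ln(1/\sigma)$ at long times, as soon as two cycles have different Lyapunov exponents.

The mean of the stretching observable $a=\ln J$ has the same shape. For $t\ge\tau(x)$,
Eqs.~\eqref{Lam} and~\eqref{mean} give
\begin{equation}
C_1^t[\ln J](x)=\ln(1/\sigma)+c_1[\ln J]\,[t-\tau(x)]+O(1).
\label{lyap}
\end{equation}

The leading eigenfunction $\varphi_0=\Pi w$ is obtained by letting $t\to\infty$ in
Eq.~\eqref{mainformula}. Since $\tau\sigma^c\to0$,
\begin{equation}
\varphi_0(x)\asymp\exp S_{\tau(x)}(V-\cP)(x),\qquad x\in K^+ .
\label{phi0}
\end{equation}
For $V=0$ this is $\varphi_0\asymp e^{\gamma_0\tau}$. In an open system ($\gamma_0>0$), it follows that
for $t\ge\tau(x)$ and $n\ge2$
\begin{equation}
C_n^t[a](x)=c_n[a]\Big[t-\frac{\ln\varphi_0(x)}{\gamma_0}\Big]+O(1).
\label{univ}
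\end{equation}
A single eigenfunction thus determines the fluctuations of all observables, as well as the Lyapunov
field~\eqref{lyap}.

\subsection{Subleading eigenfunctions}

The truncation behind Eq.~\eqref{claim} fails for a simple reason. In a closed system, a mode of
decay rate $\gamma_j$ enters an integrated observable with the factor
$\sum_{k<t}e^{-\gamma_jk}$, which does not tend to zero. In fact, the share of any one mode vanishes
with the noise.

Let $\phi_0$ be the leading eigenfunction of the transpose of $Q$, and let $\pi_\sigma$ be the
probability measure proportional to $\varphi_0\phi_0\,dx$. Denote by $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|_2$ the scalar product and norm of $L^2(\pi_\sigma)$. On $\{\chi>0\}$, the long-time mean
profile is
\begin{equation}
u=\lim_{t\to\infty}\big(C_1^t[a]-t\,c_1[a]\big)+{\rm const}=-\partial_\beta\ln\varphi_0+{\rm const},
\end{equation}
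where the constant is chosen so that $\pi_\sigma(u)=0$.

\begin{theorem}\label{orth}
Let $a$ be nontrivial and $n$ fixed. For each $\sigma$, let $E$ be spanned by any $n$ ratios
$\varphi_j/\varphi_0$, where the $\varphi_j$ are eigenfunctions of $Q$ with nonzero, nonleading
eigenvalues. Then
\begin{equation}
\sup_{0\ne F\in E}\frac{|\langle u,F\rangle|}{\|u\|_2\|F\|_2}\longrightarrow0
\qquad\text{as }\sigma\to0 .
\end{equation}
\end{theorem}

\begin{proof}
The Doob transform~\cite{CT} $PF=e^{-\cP_\sigma}Q(\varphi_0F)/\varphi_0$ is a Markov operator that
preserves $\pi_\sigma$, and so it is a contraction of $L^2(\pi_\sigma)$. Differentiating
$Q\varphi_0=e^{\cP_\sigma}\varphi_0$ in $\beta$ yields the Poisson equation
\begin{equation}
u-Pu=\tilde a,\qquad \tilde a=a-c_1[a].
\label{poisson}
\end{equation}
The adjoint $P^*$ is a contraction too, and therefore
\begin{equation}
\|u-P^*u\|_2^2\le2\|u\|_2^2-2\langle u,Pu\rangle=2\langle u,\tilde a\rangle\le C\|u\|_2 .
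\end{equation}
The space $E$ is invariant under $P$. There, $1-P$ has norm at most $2$ and determinant of modulus at
least $(1-\theta)^n$, so its inverse has norm at most $2^{n-1}(1-\theta)^{-n}$. For $F\in E$,
\begin{equation}
|\langle u,F\rangle|=|\langle u-P^*u,(1-P)^{-1}F\rangle|\le C\|u\|_2^{1/2}\|F\|_2 .
\end{equation}

It remains to show that $\|u\|_2\to\infty$. Equation~\eqref{poisson} gives $\pi_\sigma(b)=c_1[b]$ for
every observable $b$, so $\pi_\sigma\to\mu$ weakly. For the stationary chain $P$, a kick longer than
$\sqrt\sigma$ has probability $e^{-\cP_\sigma}{\rm tr}(\Pi Q_>)$, where $Q_>$ retains only such kicks.
This is at most $C\sigma^{-3}e^{-c/\sigma}$. For fixed $k$, then,
$\|P^k\tilde a-\tilde a\circ f^k\|_2\to0$. Since $u-P^lu=\sum_{k<l}P^k\tilde a$,
\begin{equation}
\liminf_{\sigma\to0}\,2\|u\|_2\ge\|S_l(a-\bar a)\|_{L^2(\mu)}\qquad\text{for every }l .
\end{equation}
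The right-hand side is unbounded in $l$, because $\cP''>0$.
\end{proof}

\subsection{Pinning the final point}

Let $d=2$, so that $f^{-1}$ also has one unstable direction. The trajectories that start with density
$w$ and arrive at $x$ have partition function $Z_t^-(x)=\cL^tw(x)$, where the Perron-Frobenius operator
$\cL$ is the transpose of $Q$. It factorizes as $\cL=G\,{\cal U}$, with $G$ the Gaussian convolution and
\begin{equation}
{\cal U}F=\tilde\chi\,e^{\tilde V}F\circ f^{-1},\qquad
\tilde\chi=\chi\circ f^{-1},\qquad \tilde V=(V-\ln|\det Df|)\circ f^{-1}.
\end{equation}
The operator $\tilde Q={\cal U}G$ has the same nonzero spectrum as $\cL$, and it is the tilted Koopman
operator of $(f^{-1},\tilde\chi,\tilde V)$. Moreover ${\cal U}\cL^tw=\tilde Q^t\,{\cal U}w$. Applying
Theorem~\ref{main} to $\tilde Q$ at the point $f(x)$ gives, for $x\in K^-$,
\begin{equation}
\ln Z^-_t(x,\beta)=\sum_{k<m^-}(V-\ln|\det Df|)(f^{-k}x)+(t-m^-)\,\cP_\sigma(\beta)+O(1).
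\label{back}
\end{equation}
Here $m^-=\min\{t,\tau^-(x)\}$, $\tau^-$ is the Ehrenfest time of $f^{-1}$, and the error is again
analytic. The determinant does not depend on $\beta$. Corollary~\ref{cum} thus holds for final points
with $f^{-1}$ and $\tau^-$ in place of $f$ and $\tau$. In particular, dissipation does not spoil the
universality of the fluctuations.

\section{Validation}
\label{secval}

The examples are analytic, and have $V=0$ and $w=1$.

\subsection{Bernoulli map}

The map $f(x)=2x \bmod 1$ is not invertible, but it offers an independent check. For $a=\cos2\pi x$
the Gaussian averages are exact:
\begin{equation}
\langle A^t\rangle(x)=\sum_{k<t}\cos(2^{k+1}\pi x)\,\exp\Big[-\frac{2\pi^2}{3}\sigma^2(4^k-1)\Big].
\end{equation}
The exponential is $1-O(4^{k-\tau})$ before $\tau=\lceil\log_2(1/\sigma)\rceil$, and has a bounded sum
afterwards. This is Eq.~\eqref{mean}.

Reference~\cite{Lip1} integrates $a=x^2$ under the noiseless Perron-Frobenius operator, and compares the
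outcome with the linear eigenfunction $B_1=x-\frac12$. Now $x^2-\frac13=B_1+B_2$, where
$B_2=x^2-x+\frac16$, and the two eigenvalues are $\frac12$ and $\frac14$. Hence
\begin{equation}
\sum_{k<t}\cL^ka=\frac t3+2(1-2^{-t})B_1+\frac43(1-4^{-t})B_2 .
\end{equation}
The profile remains a parabola, and its curvature increases with $t$.

\subsection{Perturbed cat map}

The map of Ref.~\cite{Lip1} is
\begin{equation}
p'=q+2p,\qquad q'=q+p-\epsilon\sin2\pi p' \pmod 1,\qquad\epsilon=0.1 .
\end{equation}
Tangent vectors obey $\delta p_{k+1}=(3-2\pi\epsilon\cos2\pi p_k)\,\delta p_k-\delta p_{k-1}$. The
coefficient exceeds $2$, so the cone $|\delta p_k|\ge|\delta p_{k-1}|$ is invariant and expanded, and
likewise backward in time. The map is Anosov and area preserving, and hence mixing.

Take coordinates in $[-\frac12,\frac12]$. The diffusion $q^2$ and the kinetic energy $p^2/2$ are then
Lipschitz on the torus, and $q^2$ and $p^2$ both have mean $1/12$. By Eq.~\eqref{scar}, both profiles
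have a trough at the fixed point at the origin. There is also a two-cycle $\pm(q,p)$, given by
\begin{equation}
5p-\epsilon\sin2\pi p=1,\qquad q=1-3p .
\end{equation}
It has $0.2<p<0.22$ and $0.34<q<0.4$, so that $p^2<1/12<q^2$. On this cycle the diffusion has a ridge,
while the kinetic energy has a trough. No nonzero combination of the two observables is therefore
trivial, and Corollary~\ref{nonuniv} separates their profiles at every $t\ge1$.

The theory also suggests why the profiles look alike. The coefficient of the tangent recursion is
smallest at the origin. Induction on the ratios $\delta p_{k+1}/\delta p_k$ gives
$\Lambda_n(x)\ge c\Lambda_n(0)$, whence $\tau(x)\le\tau(0)+C$. For any $a\ge0$ with $a(0)=0$,
\begin{equation}
S_{\tau(x)}(a-\bar a)(x)\ge-\bar a\,\tau(x)\ge S_{\tau(0)}(a-\bar a)(0)-C .
\end{equation}
Up to bounded terms, the diffusion, the kinetic energy, and the Lyapunov field~\eqref{lyap} all have
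their deepest long-time trough on the stable manifold of the origin. This agrees qualitatively with the
common `antiscar' reported in Ref.~\cite{Lip1}, where averages over cells take the place of noise.

\subsection{H\'enon map}

For $b\ne0$ and $\alpha$ large enough, the bounded orbits of $f(q,p)=(1-\alpha q^2+bp,\,q)$ form a
hyperbolic horseshoe~\cite{DN}. Let $\chi=1$ on a box around it. The system is open, and
Eq.~\eqref{univ} applies to both the Hamiltonian and the dissipative map. Equations~\eqref{phi0}
and~\eqref{back} give the two leading eigenfunctions:
\begin{equation}
\varphi_0\asymp e^{\gamma_0\tau}\ \text{ on }K^+,\qquad
\phi_0\asymp e^{(\gamma_0-\ln|b|)\tau^-}\ \text{ on }K^- .
\end{equation}
On a cycle, in particular, $\varphi_0\asymp\sigma^{-\gamma_0/\lambda_p}$.

\section{Summary}

I have determined the pinned partition function of a weakly noisy hyperbolic map up to a bounded analytic
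factor, at all times and at any temperature. The mean profile of an integrated observable is a stopped
Birkhoff sum. It depends on the observable, and no fixed number of subleading eigenfunctions describes it.
All higher cumulants share one profile, set by the local Ehrenfest time.

The hypotheses limit the scope of these results. Uniform hyperbolicity is used throughout, so the mixed
H\'enon phase space and the Ikeda attractor simulated in Ref.~\cite{Lip1} are not covered. Neither are flows,
nor discontinuous survival probabilities. The restriction to one unstable direction cannot simply be dropped:
in a product of two cat maps with different exponents, Theorem~\ref{main} applied to each factor produces
two different Ehrenfest times.

\appendix

\section{Hyperbolic tools}

Lengths near $K$ are measured in an adapted metric, and $W^u_r(p)$ denotes the points of $K$ on the local
unstable manifold of $p$ of radius $r$. Given $\omega=(\omega_k)_{k\in\mathbb Z}$ with $|\omega_k|\le\delta$,
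an $\omega$-orbit is a sequence with $z_{k+1}=f(z_k)+\omega_k$. Write $y=(p,\omega)$ with $p\in K$, and let $T$
apply $f$ to $p$ and shift $\omega$.

Fix $\eta$ so small that $\chi=1$, and the local hyperbolic theory applies, within $1000\eta$ of $K$. For
$\delta\ll\eta$ and $n_0$ large, the following standard facts hold. The first three are the shadowing,
structural stability, and Hadamard-Perron theorems for sequences of maps~\cite{KH,Liu}.

\smallskip
\noindent(F1) If $(z_k)_{k<n+n_0}$, with $n\le\infty$, is an $\omega$-orbit in $D$, then some $p\in K$ satisfies
$|z_k-f^kp|\le\eta/10$ for $k\le n$. This uses the definition of $K$: by compactness, the midpoint of a long
pseudo-orbit in $D$ with small jumps is close to $K$.

\smallskip
\noindent(F2) Each $y$ determines a unique $\omega$-orbit $z(T^ky)$ that stays within $\eta/10$ of $f^kp$, and
\begin{equation}
|z(p,\omega)-z(p',\omega')|\le C|p-p'|^c+C\sum_k\theta^{|k|}|\omega_k-\omega'_k| .
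\label{stab}
\end{equation}

\noindent(F3) Through $z(y)$ passes an arc $W(y)$ of half-length $100\eta$ and bounded curvature, which backward
iteration contracts exponentially. It contains every point whose backward $\omega$-orbit stays within $50\eta$ of
that of $z(y)$. If $y$ and $y'$ have equal noise and $\eta$-close orbits for $|k|\le j$, their arcs are
$C\theta^j$-close in $C^1$. I write $J_W(z)$ for the expansion by $Df(z)$ along such an arc.

\smallskip
\noindent(F4) The unstable manifolds carry measures $\nu^u$ supported on $K$, the conditional measures of maximal
entropy~\cite{RS}. They are invariant under stable holonomy, and $f$ multiplies them by $e^h$, with $h$ the
topological entropy. For fixed $r$, $\nu^u(W_r^u(p))\asymp1$.

\smallskip
Fix a Markov partition of diameter less than $\eta$. It codes $K$ by sequences $(i_k)$ of a mixing
subshift~\cite{Bowen}. A \emph{fiber} is the set of points with prescribed $(i_k)_{k\le0}$. On a fiber, $\nu^u$ is
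the image of a measure $\nu$ on one-sided sequences, restricted to the cylinder of $i_0$. It satisfies
\begin{equation}
\int\sum_{j}F(j\mathbf i)\,\nu(d\mathbf i)=e^h\int F\,d\nu ,
\label{conf}
\end{equation}
where the sum runs over the symbols allowed before $\mathbf i$.

Call $p$ \emph{generic} if its unstable manifold meets the iterated boundaries of the partition in a $\nu^u$-null
set. These boundaries are null for the measure of maximal entropy, so generic points are dense. The property is
preserved by $f$ and along unstable manifolds. For generic $p$, a bounded number of fibers with null overlaps
cover $W^u_{10\eta}(p)$.

Finally, multiply the Gaussian density by a radially decreasing Lipschitz cutoff, equal to one for
$|\xi|\le\sigma^{-1/2}/2$ and to zero for $|\xi|\ge\sigma^{-1/2}$, and normalize. Denote the resulting density,
expectation, and operator by $\hat g$, $\hat\E$, and $\hat Q$. The kicks are now at most $\sqrt\sigma$, and
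\begin{equation}
\hat g+|\nabla\hat g|\le Ce^{-|\xi|^2/3},\qquad \|Q-\hat Q\|\le Ce^{-c/\sigma}.
\label{trunc}
\end{equation}

\section{Relaxation of an unstable arc}

The proof works with densities on unstable arcs, in the spirit of standard pairs~\cite{Dolg}. A \emph{leaf} is an
arc $\Gamma$, together with a past $(\omega_k)_{k<0}$ and a generic point $p_0$, such that the backward orbit of
every point of $\Gamma$ stays within $\eta$ of that of $p_0$. By (F3), $\Gamma$ and all the points $z(p,\omega)$,
with $p\in W^u_{20\eta}(p_0)$ and any future $(\omega_k)_{k\ge0}$, lie on one unstable curve. A \emph{density}
$\rho$ is a complex H\"older function on $\Gamma$ that vanishes at its ends. It is extended by zero along that curve.

\begin{lemma}\label{leaf}
For small $\sigma$, and $\beta$ in a fixed disc about $\beta_0$, there is an analytic function
$\hat\zeta=e^{\cP}+O(\sigma^c)$ with the following properties.

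(a) For every leaf, density $\rho$, H\"older function $w$, and $n\ge0$,
\begin{equation}
\int_\Gamma\rho\,\hat Q^nw=\hat\zeta^{\,n}\big[\ell_\Gamma(\rho)\,\ell(w)+O(\theta^n\|\rho\|\|w\|)\big].
\label{leafeq}
\end{equation}
The linear functionals $\ell_\Gamma$ and $\ell$ have norm at most $C$, and $\ell$ does not depend on the leaf.

(b) Let $\beta=\beta_0$, and let $w$ be as in Theorem~\ref{main}. Suppose that $\rho\ge0$, $\|\rho\|\le1/\kappa$, and
$\rho(z(p,\omega))\ge\kappa$ for all $p\in W^u_\kappa(p_0)$ and all futures with $|\omega_k|\le\sqrt\sigma$. Then the
integral is at least $c\hat\zeta^{\,n}$ for $n\ge C$, with constants depending on $\kappa>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $K$.} Put $w_1=\hat Q^{n_0}w$, so that $\|w_1\|\le C\|w\|$. It suffices to treat
$\int_\Gamma\rho\,\hat Q^nw_1=\hat\E I_n$, where the expectation is over the future noise and
\begin{equation}
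I_n=\int_\Gamma dz_0\,\rho(z_0)\,w_1(z_n)\prod_{k=0}^{n-1}\chi(z_k)e^{V(z_k)} .
\end{equation}
Where the integrand is nonzero, the orbit can be prolonged in $D$ up to time $n+n_0-1$. By (F1) the backward orbit
of $z_n$ is then $\eta/10$-shadowed, and every factor $\chi(z_k)$ equals one.

Take a Lipschitz function $b$ with values in $[0,1]$, equal to one on $[0,\eta]$ and to zero beyond $2\eta$. Set
$b(z,y)=b(|z-z(y)|)$ if $z\in W(y)$, and $b(z,y)=0$ otherwise. Define
\begin{equation}
N(z,\omega)=\int b\big(z,(q,\omega)\big)\,\nu^u(dq).
\end{equation}
The contributing points $q$ have backward orbits within $3\eta$ of that of $z$. They thus lie on one local unstable
manifold, and $N\le C$. If $z$ is $\eta/10$-shadowed by $q_0$, the integrand is one on $W^u_{\eta/2}(q_0)$, so
$N\ge c_0>0$. Put $N_+=\max\{N,c_0\}$.

Insert $1=N/N_+$ at the point $z_n$, write $q=f^np$, and change variable from $z_0$ to $z_n$. This gives exactly
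\begin{equation}
I_n=e^{nh}\int\nu^u(dp)\int_{W(T^ny)}dz_n\,\frac{b(z_n,T^ny)\,w_1(z_n)}{N_+}\,\rho(z_0)
\exp\sum_{k=0}^{n-1}(V-\ln J_W)(z_k).
\end{equation}
Only $p\in W^u_{10\eta}(p_0)$ contribute, so the outer integral may be taken over the fibers covering that set.
Define $\psi(y)=(V-\ln J_W)(z(y))$ and
\begin{equation}
H(y)=\int_{W(y)}dz_0\,\frac{b(z_0,y)\,w_1(z_0)}{N_+(z_0,\omega)}
\exp\sum_{k<0}\big[(V-\ln J_W)(z_k)-\psi(T^ky)\big].
\label{Hdef}
\end{equation}
The series converges geometrically by (F3), and $|H|\le C\|w\|$. In $I_n$, the point $z_k$ is within
$C\theta^{n-k}$ of $z(T^ky)$ along the unstable curve. Replacing $\rho(z_0)$ by $\rho(z(y))$ and completing the
series, one obtains
\begin{equation}
I_n=e^{nh}\int\nu^u(dp)\,e^{S_n\psi(y)}\big[\rho(z(y))\,H(T^ny)+O(\theta^n\|\rho\|\|w\|)\big],
\label{red}
\end{equation}
where $S_n$ now refers to $T$.

\emph{Step 2: dependence of $H$ on the past.} Suppose that $y$ and $y'$ have the same symbols and noise for
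$k\ge-j$. Then
\begin{equation}
|H(y)-H(y')|\le C\theta^j\|w\| .
\label{Hvar}
\end{equation}
To see this, match $W(y)$ and $W(y')$ by arclength. Matched points and their tangents differ by $C\theta^j$, and
their $|k|$th preimages by $C^{|k|}\theta^j$. This controls the terms with $|k|\le cj$ in Eq.~\eqref{Hdef}, for $c$
small, while the tails of both series are exponentially small in $j$. To compare the two values of $N$, match $q$
with its image $q'$ under stable holonomy, which preserves $\nu^u$. The orbits of $q$ and $q'$ stay close for
$k\ge-j$, so $|q-q'|\le C\theta^j$, and Eq.~\eqref{stab} controls the difference of the integrands.

\emph{Step 3: a transfer operator with a uniform gap.} Call a bounded measurable function of symbols and noise
\emph{regular} if it changes by $O(\theta^j)$ when only coordinates with $|k|\ge j$ are altered. Its norm is the
supremum plus the best constant in that bound. By (F2) and (F3), $\psi$ is regular.

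Let $y^*$ be $y$ with its past replaced by a noiseless reference past that depends only on $i_0$. Set
$U(y)=\sum_{k\ge0}[\psi(T^ky)-\psi(T^ky^*)]$. As in Sinai's lemma~\cite{Bowen,PP},
\begin{equation}
\psi=\psi^++U-U\circ T,
\end{equation}
where $U$ and $\psi^+$ are regular (with a larger $\theta$) and affine in $\beta$, and $\psi^+$ depends only on the
coordinates $k\ge0$. On regular functions of those coordinates, with $|\omega_k|\le\sqrt\sigma$, define
\begin{equation}
LF(\mathbf i,\omega)=\sum_j\int d\xi\,\hat g(\xi)\,\big(e^{\psi^+}F\big)\big(j\mathbf i,(\sigma\xi)\omega\big).
\end{equation}

Let $L_0$ be the same operator with the noise set to zero inside $\psi^+$. Then $L_0^nF$ is the $n$th power of the
classical Ruelle operator of $V-\ln J$, applied to the average of $F$ over its first $n$ noise variables. That
average is within $\theta^n\|F\|$ of the average over all the noise. By the Ruelle-Perron-Frobenius
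theorem~\cite{Bowen,PP}, at $\beta_0$ the operators $e^{-n\cP}L_0^n$ converge exponentially to a rank-one projector
with a strictly positive eigenfunction. The convergence is first obtained in the supremum norm. It passes to the
regular norm through the usual inequality $\|e^{-n\cP}L_0^nF\|\le C\theta^n\|F\|+C\sup|F|$. No constant here
depends on $\hat g$.

By (F2) and (F3), removing the noise changes $\psi^+$ by $O(\sigma^c)$ in the supremum norm. By interpolation the
same holds in the regular norm, once $\theta$ is replaced by $\sqrt\theta$. Hence $\|L-L_0\|=O(\sigma^c)$. Analytic
perturbation of a simple isolated eigenvalue~\cite{Kato} gives, on a fixed disc about $\beta_0$,
\begin{equation}
L^nF=\hat\zeta^{\,n}\big[\ell_0(F)\,e_0+O(\theta^n\|F\|)\big],\qquad \hat\zeta=e^{\cP}+O(\sigma^c),
\label{gap}
\end{equation}
with $\ell_0$ and $e_0$ uniformly bounded, and $L^n1\asymp\hat\zeta^{\,n}$ for real $\beta$.

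Now fix one $\theta$ that serves in Eqs.~\eqref{red}, \eqref{Hvar}, and~\eqref{gap}. Shrink the disc so that
$\hat\zeta({\rm Re}\,\beta)\le\theta^{-1/2}|\hat\zeta(\beta)|$. Comparison with the operator at ${\rm Re}\,\beta$ gives
\begin{equation}
\sup|L^jF|\le C\theta^{-j/2}|\hat\zeta|^j\sup|F| .
\label{supb}
\end{equation}

\emph{Step 4: summation.} Equation~\eqref{conf} implies
$e^{nh}\hat\E\int Fe^{S_n\psi^+}d\nu=\hat\E\int L^nF\,d\nu$. The error in Eq.~\eqref{red} therefore contributes at
most $C\theta^{n/2}|\hat\zeta|^n\|\rho\|\|w\|$.

On one fiber the past is fixed, and $F=\rho(z(y))e^{U(y)}$, extended by zero outside the cylinder of $i_0$, is
regular with $\|F\|\le C\|\rho\|$. Freeze the coordinates $k<-j$ at reference values and take successive
differences. By Eq.~\eqref{Hvar}, this writes $He^{-U}=\sum_{j\ge0}H_j$, where $H_j$ depends only on $k\ge-j$ and
$|H_j|\le C\theta^j\|w\|$. The terms with $j>n$ are bounded like the previous error. A term with $j\le n$ contributes
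\begin{equation}
\hat\E\int L^j\big[(H_j\circ T^j)\,L^{n-j}F\big]\,d\nu .
\end{equation}
Insert Eq.~\eqref{gap} for $L^{n-j}F$, and use Eq.~\eqref{supb}. Relative to $|\hat\zeta|^n\|\rho\|\|w\|$, the errors
sum to at most $C\sum_{j\le n}\theta^{j/2}\theta^{n-j}\le C\theta^{n/2}$. This proves (a), with $\ell_\Gamma(\rho)$
the sum of $\ell_0(F)$ over the fibers, and
\begin{equation}
\ell(w)=\sum_{j\ge0}\hat\zeta^{-j-n_0}\,\hat\E\int L^j\big[(H_j\circ T^j)\,e_0\big]\,d\nu .
\end{equation}

\emph{Step 5: positivity.} Under the hypotheses of (b), points within a small fixed distance of $z(y)$ remain for
$n_0$ steps in the region where $\chi=1$ and $w\ge c$. Thus $w_1\ge c$ there, and $H\ge c$. On one fiber, $F\ge c$ on
a cylinder of bounded depth, whatever the noise. The subshift is mixing, so $L^kF\ge c$ everywhere for some bounded
$k$, and then $L^nF\ge c\hat\zeta^{\,n}$ for $n\ge k$. The main term of Eq.~\eqref{red} is nonnegative, and its
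expectation is at least $c\hat\zeta^{\,n}$. It dominates the error for $n\ge C$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{From a point to a leaf}

Choose $n_1$ such that, for small $\sigma$, every $\sqrt\sigma$-pseudo-orbit $z_0,\dots,z_{2n_1}$ in $D$ has
$f(z_{n_1-1})$ within $\delta/4$ of $K$. The kick at time $n_1$ is used to create leaves.

Suppose that $Y=f(X_{n_1-1})$ is within $\delta/2$ of a generic point $p$. Let $p+\gamma(s)$ parametrize the unstable
manifold of $p$ by arclength, with $\gamma(0)=0$. Shifting $\xi$ at fixed $s$ shows that, for any bounded $F$,
\begin{equation}
\hat\E F(Y+\sigma\xi)=\int d\xi\int_{-1}^1ds\,(1-|s|)\;\hat g\Big(\xi+\frac{\gamma(\sigma s)}{\sigma}\Big)\,
F\big(Y+\sigma\xi+\gamma(\sigma s)\big).
\label{split}
\end{equation}
For each contributing $\xi$, the arc traced by $s$ is a translate of a piece of unstable manifold. It is a leaf, with
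$p_0=p$ and the auxiliary past $\omega_{-1}=Y+\sigma\xi-p$, $\omega_k=0$ for $k<-1$. As a function of $s$, its weight
vanishes at the ends and has Lipschitz norm at most $Ce^{-|\xi|^2/4}$.

For $n>2n_1$, only paths with $Y$ within $\delta/4$ of $K$ contribute to $\hat Q^nw$. Apply Lemma~\ref{leaf}(a) to
these leaves, whose densities have norm at most $C\sigma^{-2}e^{-|\xi|^2/4}$. It follows that
$\hat\zeta^{-n}\hat Q^nw$ equals a fixed function times $\ell(w)$, up to $O(\sigma^{-2}\theta^n\|w\|)$ in the supremum
norm on $\cM$. One more application of $\hat Q$ converts the supremum norm into the H\"older norm, at a cost
$C/\sigma$. Hence
\begin{equation}
\|\hat\zeta^{-n}\hat Q^n-\hat\Pi\|\le C\sigma^{-3}\theta^n,\qquad n\ge0,
\label{crude}
\end{equation}
where $\hat\Pi$ is a projector of rank at most one. Being a uniform limit, it is analytic in $\beta$.

Now fix $x\in K^+$ and $|x'-x|\le r\sigma$. The next two subsections prove
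\begin{equation}
|\hat Q^tw(x')|\le C\,\big|e^{S_mV(x)}\hat\zeta^{\,t-m}\big|\ \text{ on the disc},\qquad
\hat Q^tw(x')\ge c\,e^{S_mV(x)}\hat\zeta^{\,t-m}\ \text{ at }\beta_0 .
\label{two}
\end{equation}

\subsection{Upper bound}

Write $x_k=f^kx$ and $\Lambda_k=\Lambda_k(x)$. Use Eq.~\eqref{split} with a generic $p$ within $\delta/3$ of
$x_{n_1}$, and let $\xi_{n_1}$ denote its outer integration variable. For fixed $(\xi_j)$, the positions $X_k$ with
$k\ge n_1$ form an arc $\Gamma_k$ parametrized by $s$. Put
\begin{equation}
\Xi_k=\Xi_0+\sum_{j=1}^k\frac{|\xi_j|}{\Lambda_j},\qquad d_k=\sigma\Lambda_k\Xi_k ,
\end{equation}
where the constant $\Xi_0\ge1$ accounts for $x'-x$ and for the length of $\Gamma_{n_1}$. Since $\Xi_k$ increases,
$d_j\le C\theta^{k-j}d_k$ for $j\le k$.

By Eq.~\eqref{Lam}, $\|Df^{k-j}(x_j)\|\le C\Lambda_k/\Lambda_j$. Taylor's formula then bounds the deviation
$\Delta_k=|X_k-x_k|$ as
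\begin{equation}
\Delta_k\le C_0d_k+C\Lambda_k\sum_{j<k}\Delta_j^2/\Lambda_{j+1}.
\label{dev}
\end{equation}
Fix a small $\eta_1>0$, and let $k_*$ be the first $k$ with $d_k>\eta_1$. Suppose that $k\le k_*$ and
$\Delta_j\le2C_0d_j$ for $j<k$. The last term of Eq.~\eqref{dev} is then at most $Cd_k\sum_{j<k}d_j\le C\eta_1d_k$.
By induction, $\Delta_k\le2C_0d_k$ for all $k\le k_*$. Moreover $d_{k_*}\le C\eta_1$, because the kicks are small. Thus
\begin{equation}
\Delta_k\le C\eta_1\theta^{k_*-k},\qquad k\le k_* .
\label{close}
\end{equation}
The stopping time $k_*$ does not depend on $s$, and it exceeds $n_1$ for small $\sigma$. From
$\sigma\Lambda_{k_*}>\eta_1/\Xi_{k_*}$ and $\Xi_k\ge1$, one gets
\begin{equation}
0\le\tau-k_*\le C+C\ln\Xi_{k_*}.
\label{delay}
\end{equation}

If $t<k_*$, then $m=t$, and Eq.~\eqref{close} bounds the weight of the path by $C|e^{S_tV(x)}|$.

Let $t\ge k_*$. By (F1), the pseudo-orbit $(\dots,f^{-2}p,f^{-1}p,x_{n_1},x_{n_1+1},\dots)$ is $\eta/10$-shadowed by
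the orbit of a point $p_*$. This point lies on the unstable manifold of $p$, and so it is generic. For $\eta_1$ small,
Eq.~\eqref{close} shows that $\Gamma_{k_*}$ is a leaf with $p_0=f^{k_*-n_1}p_*$.

The deviations~\eqref{close} are summable, so $\Gamma_{n_1}$ is mapped onto $\Gamma_{k_*}$ with expansion
$\asymp\Lambda_{k_*}$ and with Lipschitz distortion. For the same reason, the accumulated weight is $e^{S_{k_*}V(x)}$
times a bounded function. That function has bounded H\"older norm on $\Gamma_{k_*}$, by backward contraction. The
transported density therefore obeys
\begin{equation}
\|\rho\|\le C(\sigma\Lambda_{k_*})^{-2}e^{-|\xi_{n_1}|^2/4}\big|e^{S_{k_*}V(x)}\big|
\le C\,\Xi_{k_*}^2\,e^{-|\xi_{n_1}|^2/4}\big|e^{S_{k_*}V(x)}\big| .
\end{equation}
By the Markov property and Lemma~\ref{leaf}(a), this leaf contributes at most $C\|\rho\||\hat\zeta|^{t-k_*}$.
By Eq.~\eqref{delay}, replacing $k_*$ with $m$ costs a factor $C\Xi_{k_*}^C$. Finally, $\sum_j\Lambda_j^{-1}\le C$,
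so all moments of $\Xi_\infty$ under the Gaussian weights are bounded, by Minkowski's inequality. Integration over
$(\xi_j)$ proves the first half of Eq.~\eqref{two}.

\subsection{Lower bound}

At $\beta_0$ all contributions are nonnegative. For a small constant $\eta_2$, keep only those with
\begin{equation}
|\xi_j|\le1\ \ (j<n_1),\qquad |Y+\sigma\xi_{n_1}-x_{n_1}|\le\eta_2\sigma,\qquad
|\xi_j|\le\eta_2\Lambda_j^{1/2}\ \ (j>n_1).
\label{event}
\end{equation}
This set has measure at least $c(\eta_2)>0$, because $\Lambda_j$ grows exponentially. On it, $\Xi_\infty\le C$, and the
factor $\hat g$ in Eq.~\eqref{split} is at least $c$. Hence $k_*>n_2:=\tau-n_3$ for a constant $n_3$, while
$\sigma\Lambda_{n_2}\asymp1$.

The arc $\Gamma_{n_2}$ is a leaf, with $p_0=f^{n_2-n_1}p_*$. After division by $e^{S_{n_2}V(x)}$, its density has
bounded norm, and is at least $c$ on the part $|s|\le\frac12$. That part extends a distance $c$ on both sides of the
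point $s=0$. These constants do not depend on $\eta_2$.

The estimate~\eqref{dev}, restarted at time $n_1$, puts the point $s=0$ within $C\eta_2$ of $x_{n_2}$. Also,
$x_{n_2}=z(p_0,\omega^*)$, where $\omega^*$ is the single jump of the pseudo-orbit shadowed by $p_*$. The noise
sequence of the leaf, with any future, differs from $\omega^*$ by $O(\sqrt\sigma)$ in each entry. By Eq.~\eqref{stab},
$z(p',\omega)$ is within $C\sqrt\sigma+C\kappa^c$ of $x_{n_2}$ for $p'\in W_\kappa^u(p_0)$. For small $\eta_2$ and
$\kappa$ it thus lies in the part $|s|\le\frac12$, and Lemma~\ref{leaf}(b) applies. This proves the lower bound for
$t\ge\tau+n_4$, with $n_4$ a constant.

For $t<\tau+n_4$, decrease $\eta_2$ and also require $|s|\le\eta_2$. By Eq.~\eqref{dev} the path then stays close to
$x_k$ up to time $t$, with summable deviations. Its weight is at least $ce^{S_tV(x)}$, which suffices because
$t-m\le n_4$. This completes the proof of Eq.~\eqref{two}.

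\subsection{Gaussian tails and analyticity}

The lower bound shows that $\hat\Pi\ne0$ at $\beta_0$. By continuity, $\hat\Pi$ has rank one on the whole disc. Choose
$\theta<\theta_1<1$. By Eq.~\eqref{crude}, the resolvent of $\hat Q/\hat\zeta$ is $O(\sigma^{-3})$ for
$|z|\ge\theta_1$, outside a small fixed disc about $z=1$. The perturbation~\eqref{trunc} is smaller than any power of
$\sigma$. The Neumann series then shows that $Q$ has a simple analytic eigenvalue $\zeta=\hat\zeta+O(e^{-c/\sigma})$,
with projector $\Pi=\hat\Pi+O(e^{-c/\sigma})$, and no other spectrum of modulus above $\theta_1|\zeta|$. This is part
(i), with $\cP_\sigma=\ln\zeta$.

Comparing
\begin{equation}
\zeta^{-t}Q^t=\Pi+\frac1{2\pi i}\oint_{|z|=\theta_1}z^t\,(z-Q/\zeta)^{-1}dz
\end{equation}
with the same formula for $\hat Q$ gives $\|\zeta^{-t}Q^t-\hat\zeta^{-t}\hat Q^t\|\le Ce^{-c/\sigma}$ for all $t$.
Since $m\le C\ln(1/\sigma)$, the modulus of $e^{S_mV}\zeta^{-m}$ lies between two powers of $\sigma$. The
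bounds~\eqref{two} therefore hold for $Q$ and $\zeta$ as well.

In other words, the analytic function
\begin{equation}
\Phi(\beta)=Z_t(x',\beta)\,\exp\big[-S_mV(x)-(t-m)\cP_\sigma(\beta)\big]
\end{equation}
satisfies $|\Phi|\le C$ on a fixed disc, and $\Phi(\beta_0)\ge c$. By Cauchy's estimate, ${\rm Re}\,\Phi\ge c/2$ on a
smaller disc that does not depend on $t$, $x$, $x'$, or $\sigma$. There $R=\ln\Phi$ is analytic and bounded, which is
part (ii). The final weight entered only through its norm and its positivity at $\beta_0$, so the proof applies
equally to $e^Vw$. \qed

\begin{thebibliography}{99}
\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470 (Springer, 1975).
\bibitem{PP} W. Parry and M. Pollicott, Ast\'erisque \textbf{187--188} (1990).
\bibitem{YYSL} K. Yoshida, H. Yoshino, A. Shudo, and D. Lippolis, arXiv:2101.11701.
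\bibitem{BolltRoss} E. M. Bollt and S. D. Ross, \emph{Is the finite-time Lyapunov exponent field a Koopman eigenfunction?}, arXiv:2109.12163.
\bibitem{Lip1} D. Lippolis, \emph{Thermodynamics of chaotic relaxation processes}, arXiv:2404.09130.
\bibitem{Lip2} D. Lippolis, \emph{Chaotic fields out of equilibrium are observable independent}, arXiv:2402.11976.
\bibitem{Kifer86} Y. Kifer, J. Analyse Math. \textbf{47}, 111 (1986).
\bibitem{Liu} P.-D. Liu, \emph{Random perturbations of Axiom A basic sets}, J. Stat. Phys. \textbf{90}, 467 (1998).
\bibitem{BKL} M. Blank, G. Keller, and C. Liverani, Nonlinearity \textbf{15}, 1905 (2002).
\bibitem{BCL} B. Bassols-Cornudella, M. M. Castro, and J. S. W. Lamb, \emph{Conditioned stochastic stability of equilibrium states on uniformly expanding repellers}, preprint (2024); B. Bassols-Cornudella and M. M. Castro, \emph{Conditioned stochastic stability of equilibrium states on uniformly hyperbolic sets}, preprint (2025).
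\bibitem{Atnip} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman, Y. Nakano, and S. Vaienti, \emph{Conditional limit theorems in dynamical systems}, arXiv:2611.23662.
\bibitem{Kifer81} Y. Kifer, Israel J. Math. \textbf{40}, 74 (1981).
\bibitem{FNW} A. Fannjiang, S. Nonnenmacher, and L. Wo{\l}owski, Nonlinearity \textbf{17}, 1481 (2004).
\bibitem{GRS} C. Grotta-Ragazzo and D. Smania, \emph{Birkhoff sums as distributions I: Regularity}, arXiv:2104.04806.
\bibitem{LM} K. L. Liss and J. C. Mattingly, \emph{The Batchelor spectrum for a deterministically driven passive scalar}, arXiv:2603.08904.
\bibitem{dLS} A. de Lima and D. Smania, \emph{Central limit theorem for generalized Weierstrass functions}, arXiv:1508.02033.
\bibitem{KG} H. Kantz and P. Grassberger, Physica D \textbf{17}, 75 (1985).
\bibitem{GL} S. Gou\"ezel and C. Liverani, J. Differential Geom. \textbf{79}, 433 (2008).
\bibitem{Sigmund} K. Sigmund, Invent. Math. \textbf{11}, 99 (1970).
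\bibitem{DS} L. Defaveri and N. R. Smith, \emph{Remarkable similarities in distributions of dynamical observables in chaotic systems}, arXiv:2505.09225.
\bibitem{CT} R. Chetrite and H. Touchette, Ann. Henri Poincar\'e \textbf{16}, 2005 (2015).
\bibitem{DN} R. Devaney and Z. Nitecki, Commun. Math. Phys. \textbf{67}, 137 (1979).
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Chaps. 6, 18, and 19.
\bibitem{RS} D. Ruelle and D. Sullivan, Topology \textbf{14}, 319 (1975).
\bibitem{Dolg} D. Dolgopyat, Trans. Amer. Math. Soc. \textbf{356}, 1637 (2004).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Chaps. IV and VII.
\end{thebibliography}

\end{document}
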